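\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Asymptotic profile for birth and spread type PDEs]
{Existence of asymptotic profile of solutions to forced mean curvature flow with a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

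\begin{abstract}
We show that solutions of birth and spread type equations approach their asymptotic speed $c$ at the optimal rate $O(1/t)$. For the level-set forced mean curvature flow we then prove that $u(\cdot,t)-ct$ converges to a solution of the ergodic problem. This holds in all dimensions $n\ge2$, for every smooth, nonnegative, compactly supported source and all bounded uniformly continuous initial data, and answers a question of Giga, Mitake, Ohtsuka and Tran.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a question left open by Giga, Mitake, Ohtsuka and Tran \cite{GMOT}. Starting from a model of crystal growth \cite{GMT1}, they studied viscosity solutions of
\[
{\rm(C)}\qquad
\begin{cases}
u_t+F(Du,D^2u)=f(x)&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }\R^n.
\end{cases}
\]
Here $u_0\in\BUC(\R^n)$. The operator $F(p,X)$ is degenerate elliptic and continuous for $p\ne0$, and $F_*(0,0)=F^*(0,0)=0$. Throughout the paper the source satisfies
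\begin{equation}\label{f}
f\in C^1_c(\R^n),\qquad f\ge0,\qquad \supp f\subset B_0:=B(0,R_0).
\end{equation}
The principal example is the forced mean curvature flow
\begin{equation}\label{FMC}
u_t-\Big(\Div\Big(\frac{Du}{|Du|}\Big)+1\Big)|Du|=f(x),\qquad n\ge2.
\end{equation}

Their main result \cite[Theorem 3.3]{GMOT} says that $u(x,t)=ct+o(t)$ locally uniformly in $x$, under the assumptions recalled in Section \ref{sec:birth}. The constant $c$ is the \emph{asymptotic speed}. Our goal is the next term of this expansion, the \emph{asymptotic profile}
\begin{equation}\label{goal}
v(x)=\lim_{t\to\infty}\big(u(x,t)-ct\big).
\end{equation}
For \eqref{FMC}, this is posed as an open problem in \cite[Remark 5]{GMOT}. The closest later work that we know of is by Giga, Mitake and Tran \cite{GMT2}. They obtain \eqref{goal} in two special situations: a radially symmetric one, and one in which conditions on the maximum set of $f$ force $c=\max f$.

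Results of the form \eqref{goal} are usually proved by the strong maximum principle, by a convexity property of the Hamiltonian \cite{BS,CGMT,LN}, or by a Lyapunov functional. The last method works for level-set flows without a source \cite{GTZ,JKMT}. None of the three applies directly to \eqref{FMC}. The equation is degenerate at every point and is not convex, and the source feeds energy into the level sets.

We prove two results. The first, Theorem \ref{thm:rate}, replaces $o(t)$ by $O(1)$ for all birth and spread type equations in the framework of \cite{GMOT}. The second, Theorem \ref{thm:main}, is our main result. It says that \emph{for \eqref{FMC}, the limit \eqref{goal} exists for every $u_0\in\BUC(\R^n)$}, provided that
\begin{itemize}
\item[(S)] the regular values of $f$ are dense in $\R$.
\end{itemize}
By Sard's theorem, (S) is automatic if $f\in C^n$. Nothing is assumed about the symmetry or shape of $f$, or about the value of $c$.

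The key point is the following. Suppose that $u-\beta t$ keeps losing a definite amount of height at large times, for some $\beta<c$. We study the set $K$ of space-time points where the loss is largest. For almost every $\beta$, this set is locally a graph over the space variable. Diffusion along the level sets of $u$ would thicken $K$ unless $f$ were constant along them. As a result, $K$ can cross a regular level surface of $f$ above height $\beta$ only all at once, and only inward. A maximum principle outside finitely many such surfaces then gives a contradiction.

Section \ref{sec:birth} records the structure of the equations, and Section \ref{sec:rate} proves the optimal rate. Section \ref{sec:est} contains estimates for \eqref{FMC}. We analyze $K$ in Section \ref{sec:contact} and prove \eqref{goal} in Section \ref{sec:profile}. A barrier for the Kolmogorov operator is constructed in the Appendix.

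\section{Birth and spread type equations}\label{sec:birth}

In the birth and spread model of \cite[Section 2]{GMOT}, $F$ is the level-set operator of a surface evolution law. It is therefore \emph{geometric}:
\[
F(\mu p,\mu X+\sigma p\otimes p)=\mu F(p,X)\qquad\text{for }\mu>0,\ \sigma\in\R.
\]
If $u$ is a subsolution and $\Theta$ is smooth with $\Theta'>0$, then $\Theta(u)$ is a subsolution with source $\Theta'(u)f$. The same is true for supersolutions. By stability, on an open set where $f=0$, every continuous nondecreasing $\Theta$ maps solutions to solutions; see \cite{CGG,G}.

Let $u^0$ be the solution of (C) with zero initial data. We use two assumptions from \cite{GMOT}; their third one follows from (A1) and \eqref{f} by \cite[Lemma 3.1]{GMOT}.
\begin{itemize}
\item[(A1)] For each $T>0$, comparison holds between bounded sub- and supersolutions of (C) on $\R^n\times[0,T]$. For each $u_0\in\BUC(\R^n)$ there is a continuous solution, bounded on every such strip.
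\item[(A2)] There is a modulus $\omega$ with $|u^0(x,t)-u^0(y,t)|\le\omega(|x-y|)$ for all $x,y$ and all $t\ge0$.
\end{itemize}
Both hold for \eqref{FMC} by \cite[Section 4.2]{GMOT}.

\begin{lem}\label{lem:trunc}
Let $F$ be geometric, and let $u$ solve $u_t+F=f$ in $\R^n\times J$, where $J$ is an open interval. If $u\ge a$ on $B_0\times J$ for a constant $a$, then $\max\{u,a\}$ is a solution. If $u\le a$ on $B_0\times J$, then $\min\{u,a\}$ is a solution.
\end{lem}

\begin{proof}
In $B_0$ the truncation equals $u$. Outside $\supp f$ it is a nondecreasing function of a solution with zero source.
\end{proof}

\section{Rate of convergence to asymptotic speed}\label{sec:rate}

\begin{thm}\label{thm:rate}
Let $F$ be geometric, and assume \eqref{f}, {\rm(A1)} and {\rm(A2)}. There is $c\in[0,\max f]$ such that every solution of {\rm(C)} satisfies
\begin{equation}\label{rate}
\inf u_0-\omega(|x|+R_0)\le u(x,t)-ct\le\sup u_0+\omega(2R_0)
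\end{equation}
for all $x\in\R^n$ and $t\ge0$. Moreover, for $h\ge0$,
\begin{equation}\label{incr}
u^0(x,t+h)\ge u^0(x,t)+ch-\omega(2R_0)\quad\text{whenever }u^0(x,t)>0.
\end{equation}
\end{thm}

\begin{proof}
By comparison it suffices to treat $u^0$. This function is nondecreasing in $t$, and $0\le u^0\le t\max f$. Let $M(t)$ and $\ell(t)$ be the maximum and minimum of $u^0(\cdot,t)$ over $\ol B_0$.

By Lemma \ref{lem:trunc}, $\min\{u^0,M(T)\}$ is a solution for $t<T$, so it equals $u^0$ there. Hence $M(T)=\sup_{\R^n}u^0(\cdot,T)$, and comparison gives $M(t+h)\le M(t)+M(h)$.

Lemma \ref{lem:trunc} and comparison also give
\begin{equation}\label{super}
\max\{u^0(x,t+h)-\ell(h),0\}\ge u^0(x,t).
\end{equation}
Since $u^0(\cdot,t+h)\ge\ell(h)$ on $\ol B_0$, it follows that $\ell(t+h)\ge\ell(t)+\ell(h)$. As $0\le M-\ell\le\omega(2R_0)$, Fekete's lemma shows that $M(t)/t$ and $\ell(t)/t$ have a common limit $c$, and that
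\[
\ell(t)\le ct\le M(t)\qquad\text{for all }t\ge0.
\]
Together with (A2) this yields \eqref{rate}. Together with \eqref{super} it yields \eqref{incr}.
\end{proof}

\begin{rem}
The subadditivity of $M$ is the argument of \cite{GMOT}; see also \cite[Section 10.3]{B}. What we add is the superadditivity of $\ell$. The resulting rate $u/t-c=O(1/t)$ is optimal, as one sees by adding a constant to $u_0$. It can fail if $F$ is not geometric. The one-dimensional heat equation with $f\not\equiv0$ satisfies (A1) and (A2), but $u^0(0,t)$ grows like $\sqrt t$.
\end{rem}

\section{Some estimates for forced mean curvature flow}\label{sec:est}

From now on
\[
F(p,X)=-\tr(\pi_pX)-|p|,\qquad \pi_p:=I-\frac{p\otimes p}{|p|^2}.
\]
The variable $z\in\R$ stands for the value of a solution. For functions of $(x,z,t)$, the symbol $D$ denotes differentiation in $x$ alone.

\subsection{A two-point inequality}

Let $g$ be continuous. Let $u_1$ be a Lipschitz subsolution and $u_2$ a Lipschitz supersolution of $w_t+F(Dw,D^2w)=g(x)$. Let $\eta(x,z,t)>0$, $\zeta(z,t)$ and $\Xi$ be $C^2$ functions, with $\Xi'>0$ on $(0,\infty)$, and set
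\[
\Pi(x,y,z,t):=\Xi\Big(\frac{|x-y|}{\eta(x,z,t)}\Big)+\zeta(z,t).
\]

\begin{lem}\label{lem:two}
Suppose that $u_1(x,t)-u_2(y,t)-\Pi(x,y,u_1(x,t),t)$ has a local maximum at $(\bar x,\bar y,\bar t)$, with $r:=|\bar x-\bar y|>0$. Suppose also that $\partial_tu_2\le A$ near $(\bar y,\bar t)$. Put
\[
\bar z=u_1(\bar x,\bar t),\quad \bar\eta=\eta(\bar x,\bar z,\bar t),\quad
\lambda=\Xi'(r/\bar\eta)/\bar\eta,\quad \rho=r\eta/\bar\eta.
\]
Then $\lambda\le\|Du_2\|_\infty$. If $|D\rho|\le\frac12$ and $\zeta_z-\lambda\rho_z<1$ at $(\bar x,\bar z,\bar t)$, then at this point, for some unit vector $\nu$,
\begin{multline}\label{two}
\zeta_t+g(\bar x)\zeta_z+\lambda\big(\tr(\pi_\nu D^2\rho)-|D\rho|-\rho_t-g(\bar x)\rho_z\big)\\
\le g(\bar x)-g(\bar y)-\frac{r(\lambda+g(\bar y)-A)_+^2}{2n\lambda}+\frac{2n\lambda|D\rho|^4}{r}.
\end{multline}
If instead $\bar x=\bar y$, $\eta\equiv1$, $\Xi(s)=Cs^4$ and $\zeta_z<1$, then $\zeta_t+g(\bar x)\zeta_z\le0$.
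\end{lem}

\begin{proof}
Let $e=(\bar x-\bar y)/r$. At the maximum point,
\[
D_x\Pi=\lambda(e-D\rho),\quad -D_y\Pi=\lambda e,\quad
\Pi_t=\zeta_t-\lambda\rho_t,\quad \Pi_z=\zeta_z-\lambda\rho_z.
\]
In particular $\lambda\le\|Du_2\|_\infty$.

Fix $\mu>0$ and let $\Theta(z)=(1-\Pi_z)(z-\bar z)-C_\mu(z-\bar z)^2$. For $C_\mu$ large, Taylor's formula and Young's inequality show that
\[
\Theta(u_1(x,t))-u_2(y,t)-\Pi(x,y,\bar z,t)-\mu|(x,y,t)-(\bar x,\bar y,\bar t)|^2
\]
has a local maximum at the same point. Near $(\bar x,\bar t)$, the function $\Theta(u_1)$ is a subsolution with source $\Theta'(u_1)g$. Put $\nu=(e-D\rho)/|e-D\rho|$. By \cite[Theorem 8.3]{CIL} there are $\alpha\le A$ and symmetric matrices $X,Y$ such that
\begin{gather}
\alpha+\Pi_t-\tr(\pi_\nu X)-\lambda|e-D\rho|\le(1-\Pi_z)g(\bar x),\label{v1}\\
\alpha-\tr(\pi_eY)-\lambda\ge g(\bar y),\label{v2}\\
X\xi\cdot\xi-Y\xi'\cdot\xi'\le D^2_{x,y}\Pi\,(\xi,\xi')\cdot(\xi,\xi')+3\mu(|\xi|^2+|\xi'|^2)\label{v3}
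\end{gather}
for all $\xi,\xi'\in\R^n$.

The angle $\vartheta$ between $e$ and $\nu$ is acute and $\sin\vartheta\le|D\rho|$, so $1-\cos\vartheta\le|D\rho|^2$. Choose orthonormal bases $(\xi_i)$ of $\nu^\perp$ and $(\xi_i')$ of $e^\perp$ with $\pi_e\xi_1=\cos\vartheta\,\xi_1'$ and $\xi_i=\xi_i'$ for $i\ge2$. For $s\ge0$, the function $|x-y|-\rho(x,\bar z,\bar t)$ and its derivative along $(\xi_i,(1+s)\xi_i')$ both vanish at $(\bar x,\bar y)$. So the second derivative of $\Pi$ along this vector is
\[
\lambda\big(r^{-1}|\pi_e\xi_i-(1+s)\xi_i'|^2-D^2\rho\,\xi_i\cdot\xi_i\big).
\]
Summing \eqref{v3} over these vectors gives
\[
\tr(\pi_\nu X)\le(1+s)^2\tr(\pi_eY)-\lambda\tr(\pi_\nu D^2\rho)
+\frac{2n\lambda}{r}(s^2+|D\rho|^4)+O(\mu).
\]
Take $k=(\lambda+g(\bar y)-A)_+$ and $s=kr/(2n\lambda)$. By \eqref{v2},
\[
(1+s)^2\tr(\pi_eY)\le\alpha-\lambda-g(\bar y)-2sk.
\]
Insert these two bounds in \eqref{v1} and let $\mu\to0$ to obtain \eqref{two}.

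In the case $\bar x=\bar y$, both gradients vanish, and \eqref{v3} gives $X\le3\mu I$ and $Y\ge-3\mu I$. Subtracting the two viscosity inequalities gives $\zeta_t+g(\bar x)\zeta_z\le6n\mu$.
\end{proof}

\begin{rem}
The negative term in \eqref{two} is a two-point form of the Bernstein computation in \cite[Lemma 4.1]{GMOT}. The use of a variable radius follows Caffarelli's sup-convolutions \cite{Ca} and Ilmanen's localized avoidance principle, for which see \cite{CCMS}.
\end{rem}

\subsection{Lipschitz bounds}

\begin{lem}\label{lem:lip}
If $u_0\in C^2_b(\R^n)$, then $u$ is Lipschitz on $\R^n\times[0,\infty)$. Also, every bounded Lipschitz solution of $F(Dw,D^2w)=0$ in $\R^n$ is constant.
\end{lem}

\begin{proof}
Comparison with $u_0\pm At$ and with translates of $u$ gives $|u_t|\le A$ for some $A$, and $|Du|\le\|Du_0\|_\infty+t\|Df\|_\infty$, as in \cite[Section 3]{GMOT}. Let
\[
L>\max\{\|Du_0\|_\infty,\ 2A,\ 8n\|Df\|_\infty\}.
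\]
Suppose that $u(x,t)-u(y,t)-L|x-y|-\mu/(T-t)$ has a positive supremum over $t<T$, for some $\mu,T>0$. Translate in space along a maximizing sequence and pass to a limit. The supremum is then attained, at a point with $t>0$ and $r=|x-y|>0$, for a solution whose source is zero or a translate of $f$. Lemma \ref{lem:two} gives
\[
0\le r\|Df\|_\infty-\frac{r(L-A)^2}{2nL}<0,
\]
a contradiction. For the second claim, use the same argument with $A=\mu=0$, $f=0$ and arbitrary $L>0$.
\end{proof}

\subsection{An upper envelope}\label{sub:env}

Let $U$ be an $L$-Lipschitz solution of \eqref{FMC} on $\R^n\times\R$, and let $c$ be a constant such that $U-ct$ is bounded on $B(0,R)\times\R$ for every $R$. For $\beta<c$ set
\[
W=U-\beta t,\qquad g=f-\beta.
\]
Suppose that $m>0$ satisfies $W(x,t)-W(x,t+h)\le m$ for all $x,t$ and all $h\ge0$. Define
\[
b(x,t)=m+\min_{h\ge0}W(x,t+h),\qquad K=\{W=b\},\qquad \cO=\{b<W+m\}.
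\]
Then $W\le b$, and $b$ is $L$-Lipschitz in $x$. As an infimum of solutions, $b$ is a supersolution with source $g$. The set $\cO$ is open and contains $K$. Near a point of $\cO$ the minimizing $h$ stays away from $0$, so \emph{$b$ is locally independent of $t$ in $\cO$}.

Let $\ep>0$, $\kappa\ge0$ and $\Lambda\in\R$ with $\ep|\Lambda|<1$, and let $\zeta_0$ be $C^2$ and nondecreasing. Write $\langle t\rangle=\sqrt{1+t^2}$ and
\[
\Psi=W(x,t)-b(y,t)-\frac{|x-y|^4}{\ep^3}-\zeta_0(t)
+\ep\Lambda\big(U(x,t)-ct\big)-\ep\kappa\langle t\rangle.
\]
Since $Lr-r^4/\ep^3\le L^{4/3}\ep$ for $r\ge0$,
\begin{equation}\label{Psi}
\Psi\le(W-b-\zeta_0)(x,t)+\ep\big(L^{4/3}+\Lambda(U(x,t)-ct)-\kappa\langle t\rangle\big).
\end{equation}

\begin{lem}\label{lem:max}
At a local maximum $(x,y,t)$ of $\Psi$ we have $|x-y|\le L^{1/3}\ep$. If $(y,t)\in\cO$, then also
\begin{equation}\label{max}
\Lambda(c-f(x))-\kappa\le L^{1/3}\max_{[x,y]}|Df|-\frac{g_+(y)^2}{8nL^{2/3}}.
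\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:two} to $W$ and $b$ with $\eta\equiv1$ and
\[
\zeta=\zeta_0+\ep\kappa\langle t\rangle-\ep\Lambda(z-(c-\beta)t).
\]
This choice gives $\zeta_t+g(x)\zeta_z\ge\ep(\Lambda(c-f(x))-\kappa)$, and in $\cO$ we may take $A=0$. If $r=|x-y|>0$, then $\lambda=4r^3/\ep^3\le L$. Hence $r\le L^{1/3}\ep$ and $r/\lambda\ge\ep/(4L^{2/3})$, and \eqref{two} gives \eqref{max}. If $x=y$, then $b$ is touched from below at $y$ by a time-independent quartic. So $g(y)\le0$, and the last statement of Lemma \ref{lem:two} gives \eqref{max}.
\end{proof}

\section{Structure of contact set}\label{sec:contact}

In this section $c>0$, $u_0\in C^2_b(\R^n)$, and $L$ is a Lipschitz constant of $u$.

\subsection{Choice of a slope}\label{sub:slope}

Let $e$ be a unit vector. The function $\varphi=(ct+C-c\,x\cdot e)_+$ solves \eqref{FMC} with zero source. By \eqref{rate}, it exceeds $u^0$ on $B_0$ if $C$ is large. Thus $\min\{u^0,\varphi\}$ is a supersolution with zero initial data, and $u^0\le\varphi$. Therefore
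\begin{equation}\label{cone}
u(x,t)\le(ct+C-c|x|)_++\|u_0\|_\infty.
\end{equation}

Let $\cH$ be the set of locally uniform limits on $\R^n\times\R$ of $u(x,t+t_j)-ct_j$, where $t_j\to\infty$. It is a nonempty compact set of solutions, invariant under $U\mapsto U(\cdot,\cdot+s)-cs$. We use \eqref{rate}, \eqref{incr}, \eqref{cone} and $|u-u^0|\le\|u_0\|_\infty$. They give, for $U\in\cH$ and $h\ge0$,
\begin{equation}\label{H}
-C(1+|x|)\le U-ct\le C-c|x|,\qquad U(x,t+h)-U(x,t)\ge ch-C.
\end{equation}
For $0<\beta<c$, define
\[
m(\beta)=\sup\{U(x,t)-U(x,t+h)+\beta h:\ U\in\cH,\ (x,t)\in\R^{n+1},\ h\ge0\}.
\]
Measuring the failure of monotonicity in time in this manner goes back to Barles and Souganidis \cite{BS}. The function $m$ is finite, nonnegative and convex. We will prove that it vanishes. \emph{For the rest of this section, suppose that it does not.}

A convex function has a second-order expansion almost everywhere. Fix such a point $\beta\in(0,c)$ with $m:=m(\beta)>0$, and put $h_0=m'(\beta)$. For $U\in\cH$ we use the notation $W,g,b,K,\cO$ of Subsection \ref{sub:env}. For small $|\sigma|$,
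\[
W(x,t)-W(x,t+h)\le m(\beta+\sigma)-\sigma h\le m-\sigma(h-h_0)+C\sigma^2.
\]
Optimizing in $\sigma$, we find $c_1>0$, independent of $U$, such that
\begin{equation}\label{gap}
W(x,t)-W(x,t+h)\le m-c_1\min\{|h-h_0|,1\}^2\qquad\text{for }h\ge0.
\end{equation}
So $h\to h_0$ along every maximizing sequence for $m$, and $h_0>0$ because $m>0$. Also,
\[
K=\{(x,t):W(x,t)-W(x,t+h_0)=m\}.
\]
Put $h_1=\min\{h_0,1\}$. Let $\cA$ be the set of $x$ such that $(x,t)\in K$ for some $t$ and some $U\in\cH$.

\begin{lem}\label{lem:thin}
The set $\cA$ is closed and nonempty. For each $U\in\cH$,
\begin{equation}\label{thin}
|t-s|^2\le C|x-y|\quad\text{if }(x,t),(y,s)\in K\text{ and }|t-s|\le h_1.
\end{equation}
\end{lem}

\begin{proof}
Closedness follows from the compactness and invariance of $\cH$.

Choose $U$ with $\sup(W-b)>-m$. By the definition of $m$, this supremum can be made arbitrarily close to $0$. Take $\zeta_0=0$, $\kappa=1$ and $\Lambda c>1+L^{1/3}\|Df\|_\infty$. By \eqref{H}, $\Psi$ has a global maximum point $(x,y,t)$. By \eqref{Psi}, $(W-b)(x,t)\to\sup(W-b)$ as $\ep\to0$. Thus $(y,t)\in\cO$ for small $\ep$, and \eqref{max} forces $f(x)>0$. Hence $m$ has a maximizing sequence with $x\in\supp f$, and compactness gives $\cA\ne\emptyset$.

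For two points as in \eqref{thin}, inequality \eqref{gap} gives
\begin{align*}
2m&\le[W(x,t)-W(x,s+h_0)]+[W(x,s)-W(x,t+h_0)]+2L|x-y|\\
&\le2m-2c_1|t-s|^2+2L|x-y|.\qedhere
\end{align*}
\end{proof}

\subsection{A maximum principle on contact set}

Fix $U\in\cH$ and consider the closed set
\[
\cK=\{(x,W(x,t),t):(x,t)\in K\}.
\]

\begin{lem}\label{lem:flow}
Let $d(x,z,t)$ be $C^2$. Suppose that $d|_{\cK}$ has a local minimum at $P_0=(x_0,z_0,t_0)$, and that $g(x_0)>0$. Then there is a unit vector $\nu$ such that, at $P_0$,
\[
\pi_\nu Dd=0,\qquad d_t+gd_z\le\tr(\pi_\nu D^2d)+|Dd|.
\]
\end{lem}

\begin{proof}
Suppose not. We may assume that $d(P_0)=0$ and, after adding a quartic, that the minimum is strict. By compactness of the unit sphere, there are $N_0,\delta>0$ and a small closed ball $Q$ centered at $P_0$ on which
\[
d_t+gd_z-\tr(\pi_\nu D^2d)-|Dd|+N_0|\pi_\nu Dd|^2\ge\delta
\]
for all unit vectors $\nu$. Take $Q$ so small that $|d|\le1$, $g>g(x_0)/2$ and $(x,t)\in\cO$ on $Q$. Choose $d_0\in(0,1)$ with $d>d_0$ on $\cK\cap\partial Q$. For $N\ge2N_0+2$, set $\eta=(d_0-d)_+^N$. On $Q\cap\{\eta>0\}$, for all unit $\nu$,
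\begin{equation}\label{eta}
\tr(\pi_\nu D^2\eta)-|D\eta|-\eta_t-g\eta_z\ge\tfrac12N\delta\eta.
\end{equation}

For $(x,W(x,t),t)\in Q\cap\{\eta>0\}$ and $y\in\R^n$, consider
\[
\Phi=W(x,t)-b(y,t)-\frac{|x-y|^4}{\ep^3\eta(x,W(x,t),t)^4}.
\]
Its supremum is positive. Otherwise $b(\cdot,t_0)+C|\cdot-x_0|^4$ would have a minimum at $x_0$, which would give $g(x_0)\le0$.

Write $r=|x-y|$. Where $\Phi>0$, the inequality $W\le b$ gives
\[
\Phi\le Lr,\qquad r\le\ep L^{1/3}\eta^{4/3},\qquad 0\le(b-W)(x,t)\le Lr.
\]
So the supremum is attained, at a point with $r>0$ and $\eta>0$. As $\ep\to0$, the corresponding points $(x,W,t)$ accumulate in $\cK\cap Q\cap\{d\le d_0\}$. They are therefore interior to $Q$ for small $\ep$.

Since $|D\eta|+|\eta_z|\le C\eta^{1-1/N}$, the quantities $|D\rho|$, $|\rho_z|$ and $|D\rho|^2/r$ in Lemma \ref{lem:two} are $O(\ep)$. Apply \eqref{two} with $A=0$ and $\zeta=0$, use \eqref{eta}, and divide by $r$. We obtain
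\[
\Big(\frac{N\delta}{2}-O(\ep^2)\Big)\lambda+\frac{g(x_0)^2}{8n\lambda}\le\|Df\|_\infty.
\]
The inequality of arithmetic and geometric means, followed by $\ep\to0$, gives $N\delta g(x_0)^2\le4n\|Df\|_\infty^2$. This is false for large $N$.
\end{proof}

\subsection{Rigidity}

The next lemma is the main step. In the spirit of \cite{Sa}, we blow up at a touching point to reach a linear equation. That equation is hypoelliptic, which turns out to be incompatible with \eqref{thin}.

\begin{lem}\label{lem:rigid}
In the situation of Lemma {\rm\ref{lem:flow}}, the vectors $Dd(P_0)$ and $Df(x_0)$ are linearly dependent.
\end{lem}

\begin{proof}
Suppose not. After translating, rotating and normalizing, $P_0=0$, $d(0)=0$ and $Dd(0)=e_n$. Write $x=(x',x_n)$, $g_0=g(0)$ and $p=D_{x'}f(0)\ne0$. Define
\[
S_r(x,z,t)=(y,s,\theta)=\Big(\frac{x'}r,\frac{z}{g_0r^2},\frac{z-g_0t}{r^3}\Big),
\qquad \cL=\partial_s+(p\cdot y)\partial_\theta-\Delta_y.
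\]
Take a small closed ball $Q$ about $0$ in which $d_{x_n}\ge\frac12$, $|t|\le h_1/2$, $d\ge0$ on $\cK$, and $b$ does not depend on $t$. Put
\[
\cK_r=\cK\cap Q\cap\{|S_r|\le1,\ d\le r^2\}.
\]
On this set $|x'|\le r$ and $|z|+|t|\le Cr^2$. Since $0\le d\le r^2$ there, also $|x_n|\le Cr^2$.

\smallskip
\emph{Step 1. The set $S_r(\cK_r)$ is small.}
Cover $\{|x'|\le r,\ |x_n|\le Cr^2\}$ by $Cr^{1-7n}$ cubes of side $r^8$. Consider the points of $\cK_r$ with $x$ in one cube. Among them $z=b(x)$ varies by at most $Cr^8$, and by \eqref{thin} $t$ varies by at most $Cr^4$. Their images thus lie in a box with sides $Cr^7$ in each $y_i$, $Cr^6$ in $s$, and $Cr$ in $\theta$.

Fix $\sigma\in(0,1)$, and let $r<\sigma$ be small. Enlarge each box by $r^7$, $r^6$ and $\sigma$ in the respective directions. The total volume is at most
\[
Cr^{1-7n}\,r^{7(n-1)}\,r^6\,\sigma=C\sigma.
\]
Mollify the indicator of the union at these three scales. This gives $\chi\in C_c^\infty(\{s>-2\})$ with $\chi=1$ on $S_r(\cK_r)$ and
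\begin{equation}\label{chi}
0\le\chi\le1,\qquad\int\chi\le C\sigma,\qquad
|D_y^j\partial_\theta^k\chi|\le Cr^{-7j}\sigma^{-k}\quad(j+k\le2).
\end{equation}
By Lemma \ref{lem:kol}, there is a smooth $\psi$ with $\cL\psi=\chi$ such that, on the closed unit ball,
\begin{equation}\label{psi}
0\le\psi\le\omega_0(\sigma),\quad |D_y\psi|+|\psi_\theta|\le C_\sigma,\quad
|D_y^2\psi|+|\psi_s|\le C_\sigma\log\frac1r.
\end{equation}
Here $\omega_0(0+)=0$, and neither $\omega_0$ nor $C_\sigma$ depends on $r$.

\smallskip
\emph{Step 2. A test function.}
Given $\Lambda>0$, fix $\sigma$ with $\Lambda\omega_0(\sigma)\le\frac14$. Set
\[
\phi=\tfrac12-|(y,s,\theta)|^2-\Lambda\psi,\qquad \tilde d=d-r^2\phi\circ S_r.
\]
Then $\tilde d(0)<0$, while $\tilde d>0$ at the points of $\cK_r$ where $|S_r|=1$ or $d=r^2$. For small $r$, a minimum point of $\tilde d$ over $\cK_r$ is therefore a local minimum point of $\tilde d|_{\cK}$.

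Let $r\to0$ with $\Lambda$ and $\sigma$ fixed. At the minimum point, $g=g_0+r\,p\cdot y+o(r)$ and $D\tilde d=e_n+O(r)$. With $\nu=D\tilde d/|D\tilde d|$, the bounds \eqref{psi} give
\begin{align*}
r^2(\partial_t+g\partial_z)(\phi\circ S_r)
&=\frac g{g_0}\phi_s+\frac{g-g_0}r\phi_\theta=\phi_s+(p\cdot y)\phi_\theta+o(1),\\
r^2\tr\big(\pi_\nu D^2(\phi\circ S_r)\big)&=\Delta_y\phi+O\big(r^2\log(1/r)\big).
\end{align*}
Lemma \ref{lem:flow}, applied to $\tilde d$, now yields $-\cL\phi\le C_0+o(1)$, where $C_0$ depends only on $d$ and $g$. But $\chi=1$ at this point, so $-\cL\phi\ge\Lambda-C_1$, where $C_1$ depends only on $n$ and $p$. Choosing $\Lambda>C_0+C_1$ gives a contradiction.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $(x_0,z_0,t_0)\in\cK$, with $g(x_0)>0$ and $Df(x_0)\ne0$. Then $(x,z_0,t_0)\in\cK$ for every $x$ in the component of $\{f=f(x_0),\,Df\ne0\}$ that contains $x_0$.
\end{lem}

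\begin{proof}
We argue as in Bony's propagation of maxima \cite{Bo}, using the following invariance theorem \cite[Chapter 4, Theorem 2.4]{CLSW}. Let $\xi$ be a bounded continuous vector field and $E$ a closed set. If $\xi\cdot\nu\le0$ for every proximal normal $\nu$ at every point of $E$, then from each point of $E$ there starts an integral curve of $\xi$ that stays in $E$.

Say $f_{x_n}(x_0)\ne0$. Consider the fields $\pm(e_i-(f_{x_i}/f_{x_n})e_n)$ for $i<n$, cut off outside a small neighborhood of $x_0$ and with zero $z$- and $t$-components. They are orthogonal to all proximal normals of $\cK$, by Lemma \ref{lem:rigid} applied to the squared distance from a point. Their integral curves keep $f,z,t$ fixed, and near $x_0$ they change $x_i$ at unit speed. Following them in turn, we reach every point of $\{f=f(x_0)\}$ near $x_0$. So the set of $x$ with $(x,z_0,t_0)\in\cK$ is open in the component. It is also closed.
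\end{proof}

\subsection{Direction of crossing}

Let $\cS$ be the family of all components of the sets $\{f=a\}$, where $a>\beta$ is a regular value. These are pairwise disjoint, compact, connected $C^1$ hypersurfaces. Each $\Sigma\in\cS$ bounds a bounded open set, which we call its inside.

\begin{lem}\label{lem:cross}
{\rm(i)} Suppose that $K$ meets $\Sigma\times\{t_0\}$, where $\Sigma\in\cS$. Then $K$ contains $\Sigma\times\{t_0\}$. Near this set, the points $(x,t)\in K$ with $x$ outside, on, or inside $\Sigma$ satisfy $t<t_0$, $t=t_0$, or $t>t_0$, respectively.

{\rm(ii)} Assume {\rm(S)}. Each $x_0\in\cA$ with $g(x_0)>0$ and $Df(x_0)\ne0$ lies inside some $\Sigma\in\cS$ with $\Sigma\subset\cA$.
\end{lem}

\begin{proof}
Let $(x_0,t_0)\in K$, with $a_0=f(x_0)>\beta$ and $Df(x_0)\ne0$. Let $V$ be a small product neighborhood of $x_0$, foliated by connected level sets of $f$. For (i), take instead such a neighborhood of all of $\Sigma$. By \eqref{thin} and Lemma \ref{lem:leaf}, the part of $\cK$ with $x\in V$ and $t$ near $t_0$ has the form
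\[
\{(x,Z(f(x)),T(f(x))):x\in V,\ f(x)\in I\}.
\]
Here $I$ is relatively closed in the open interval $f(V)$, and $Z,T$ are continuous. Moreover, $b(x,t_0)=Z(f(x))$ when $x\in V$ and $f(x)\in I$.

Lemma \ref{lem:flow} with $d=t$ shows that $T$ has no local minimum on $I$. Call a side of $a_0$ \emph{descending} if it contains points $a_j\in I$ with $a_j\to a_0$ and $T(a_j)\le t_0$. At least one side is descending.

We claim that $I$ fills a descending side, and that $T$ and $Z$ strictly decrease there as one moves away from $a_0$. Consider the side $a>a_0$, and let $a'\in I$ lie on it. The minimum of $T$ over $I\cap[a_0,a']$ is not attained in $(a_0,a')$. Because of the points $a_j$, it is not attained at $a_0$ either. So $T$ is strictly decreasing on this side. The left endpoint of a gap of $I$ would then be a local minimum point, so there is no gap. Now regard $Z$ as a function of $t$. Lemma \ref{lem:flow} with $d=z-\varphi(t)$ shows that $dZ/dt\ge g>0$ in the viscosity sense. This proves the claim.

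(i) It remains to show that the inner side is not descending. Suppose it is, and take a leaf $\Sigma'$ on that side. Then $b(\cdot,t_0)$ is constant on $\Sigma'$ and strictly larger just outside it. Let $\bar x\in\Sigma'$ maximize $|x|$. The restriction of $b(\cdot,t_0)$ to the hyperplane $(x-\bar x)\cdot\bar x=0$ has a strict local minimum at $\bar x$. Put $\varphi_k=-k((x-\bar x)\cdot\bar x)^4$. For large $k$, the function $b-\varphi_k$ has a local minimum near $(\bar x,t_0)$. At that point
\[
0<g\le F^*(D\varphi_k,D^2\varphi_k)=-|D\varphi_k|,
\]
a contradiction.

(ii) Say the side $a>a_0$ is descending. Choose a regular value $a_1\in I$ with $a_1>a_0$, and let $\Sigma\in\cS$ contain $V\cap\{f=a_1\}$. By (i), $\Sigma\subset\cA$. Since $T>T(a_1)$ on $[a_0,a_1)$, part (i) also shows that the connected set $V\cap\{f<a_1\}$ lies inside $\Sigma$. This set contains $x_0$.
\end{proof}

\section{Existence of asymptotic profile}\label{sec:profile}

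We first prove monotonicity in time for limits of the solution, treating $c>0$ and $c=0$ separately.

\begin{prop}\label{prop:pos}
Assume {\rm(S)}, $c>0$ and $u_0\in C_b^2(\R^n)$. Then $U-ct$ is nondecreasing in $t$ for every $U\in\cH$.
\end{prop}

\begin{proof}
It suffices to show that $m(\cdot)\equiv0$ on $(0,c)$. Suppose not, and fix $\beta$ as in Subsection \ref{sub:slope}.

\smallskip
\emph{Step 1. Removing the insides of finitely many surfaces.}
Choose a regular value $\gamma\in(\beta,c)$ and $\delta>0$ with
\[
\delta<\min_{\{f=\gamma\}}|Df|,\qquad \delta<\frac{(\gamma-\beta)^2}{8nL}.
\]
By Lemma \ref{lem:cross}(ii), the compact set $\cA\cap\{f\ge\gamma,\,|Df|\ge\delta\}$ is covered by the insides $D_j$ of finitely many surfaces $\Sigma_j\in\cS$ contained in $\cA$. Two such insides are nested or have disjoint closures. We keep only the maximal ones.

The set $\cA\setminus\bigcup D_j$ is nonempty: it contains each remaining $\Sigma_j$, and equals $\cA$ if there are none. So we can fix $U\in\cH$ for which
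\[
K'=\{(x,t)\in K:x\notin\textstyle\bigcup D_j\}\ne\emptyset.
\]
By the choice of $\delta$, the set $K'$ is the disjoint union of two closed sets
\[
K_-\subset\{f<\gamma\},\qquad K_+\subset\{f>\gamma,\ |Df|<\delta\}.
\]
Let $K_*$ be one of them that is nonempty.

\smallskip
\emph{Step 2. Isolating $K_*$.}
Call a set $\Sigma_j\times\{t\}$ contained in $K_*$ a \emph{crossing}. By \eqref{thin}, the crossings form a locally finite family. Index them by $i\ge1$, and let $t_i$ be their times. By Lemma \ref{lem:cross}(i), they have small open neighborhoods $O_i$, locally finite and with disjoint closures, such that
\[
K_*\cap\ol O_i=K\cap\ol O_i\cap\{t\le t_i\},
\]
and such that $K\cap\ol O_i\cap\{t=t_i\}$ is the crossing itself.

The closed set $K_*\setminus\bigcup O_i$ is disjoint from the closed set
\[
\ol{K\setminus K_*}\ \cup\ \bigcup_i\big(\ol O_i\cap\{t\ge t_i\}\big).
\]
Let $O_0$ be an open neighborhood of the first set whose closure misses the second. If $K_*=K_+$, take $O_0$ bounded in $x$. Put $O=O_0\cup\bigcup O_i$, and define
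\[
\zeta_0=0\ \text{ on }\ol O_0,\qquad \zeta_0=(t-t_i)_+^3\ \text{ on }\ol O_i.
\]
These definitions agree on overlaps. Locally in $O$, the function $\zeta_0$ is a nondecreasing $C^2$ function of $t$ alone. On $\ol O$ we have $W-b-\zeta_0\le0$, with equality exactly on $K_*$.

\smallskip
\emph{Step 3. The contradiction.}
Fix $\kappa>0$. Take $\Lambda>0$ if $K_*=K_-$, and $\Lambda=0$ if $K_*=K_+$. Maximize $\Psi$ over $(x,t)\in\ol O$ and $y\in\R^n$. Evaluating at a point of $K_*$ gives $\sup\Psi\ge-C\ep$. By \eqref{Psi} and \eqref{H}, maximum points exist and stay bounded as $\ep\to0$, and their components $(x,t)$ accumulate on $K_*\subset O\cap\cO$.

Lemma \ref{lem:max} therefore applies for small $\ep$. In the limit we obtain $(x,t)\in K_*$ with
\[
\Lambda(c-f(x))-\kappa\le L^{1/3}|Df(x)|-\frac{g_+(x)^2}{8nL^{2/3}}.
\]
On $K_-$ we have $c-f>c-\gamma>0$, so this fails for large $\Lambda$. On $K_+$ the right-hand side is at most $L^{1/3}\big(\delta-(\gamma-\beta)^2/(8nL)\big)<0$, so it fails for small $\kappa$.
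\end{proof}

\begin{prop}\label{prop:zero}
Let $f$ satisfy \eqref{f}, possibly with $f\equiv0$. Every bounded Lipschitz solution $U$ of \eqref{FMC} on $\R^n\times\R$ is nondecreasing in $t$.
\end{prop}

\begin{proof}
Otherwise there is $\beta<0$ such that $W=U-\beta t$ satisfies
\[
0<m:=\sup_{x,t,\,h\ge0}\big(W(x,t)-W(x,t+h)\big)<\infty.
\]
Use Subsection \ref{sub:env} with $c=\kappa=0$ and $\zeta_0=0$. Since $f\ge0$, its gradient vanishes on $\{f=0\}$. By compactness of $\supp f$, we can thus fix $\Lambda<0$ with
\begin{equation}\label{abs}
L^{1/3}|Df|\le|\Lambda|f+\frac{\beta^2}{16nL^{2/3}}\qquad\text{on }\R^n.
\end{equation}
As $\sup(W-b)=0$, we have $|\sup\Psi|\le C\ep$. Translate in $(x,t)$ along a maximizing sequence and pass to a limit. The envelopes $b$ converge too, because the minimizing $h$ is bounded. We may therefore assume that $\sup\Psi$ is attained, with $f$ replaced by a translate or by zero. This replacement preserves \eqref{abs}.

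By \eqref{Psi}, $(y,t)\in\cO$ at the maximum point if $\ep$ is small. Since $g\ge|\beta|$ and $Df$ is uniformly continuous, \eqref{max} contradicts \eqref{abs} for small $\ep$.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $n\ge2$, and assume \eqref{f} and {\rm(S)}; for instance, let $0\le f\in C^n_c(\R^n)$. Let $u$ solve \eqref{FMC} with initial data $u_0\in\BUC(\R^n)$, and let $c$ be the asymptotic speed. Then there is a uniformly continuous solution $v$ of the ergodic problem
\[
{\rm(E)}\qquad-\Big(\Div\Big(\frac{Dv}{|Dv|}\Big)+1\Big)|Dv|=f-c\quad\text{in }\R^n
\]
such that
\[
\lim_{t\to\infty}\big(u(x,t)-ct\big)=v(x)\quad\text{locally uniformly in }\R^n.
\]
If $c>0$, the convergence is uniform on high superlevel sets of $u$:
\begin{equation}\label{unif}
\lim_{k\to\infty}\ \sup\{|u(x,t)-ct-v(x)|:u(x,t)\ge k\}=0.
\end{equation}
\end{thm}

\begin{proof}
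By comparison, solutions depend nonexpansively on $u_0$ in the uniform norm, and so do their profiles. All the assertions therefore pass to uniform limits of initial data. We may thus assume $u_0\in C_b^2(\R^n)$, so that $u$ is Lipschitz by Lemma \ref{lem:lip}.

\smallskip
\emph{Case 1: $c>0$.}
Take $U\in\cH$. By Proposition \ref{prop:pos} and \eqref{H}, $U-ct$ increases to a Lipschitz function $v$ as $t\to\infty$. Since $\cH$ is closed and invariant, $v+ct\in\cH$. Hence $v$ solves (E), and $u(\cdot,t_j)-ct_j\to v$ locally uniformly for some $t_j\to\infty$.

By \eqref{rate} there is $N$ such that $u-ct\ge-N$ and $v\ge-N$ on $B_0$. Put $a_j=ct_j-N$. By Lemma \ref{lem:trunc}, both $\max\{u,a_j\}$ and $\max\{v+ct,a_j\}$ are solutions for $t>t_j$, bounded on finite time intervals. For large $j$, \eqref{cone} and \eqref{H} show that at time $t_j$ both equal $a_j$ outside a ball independent of $j$. So their uniform distance $\ep_j$ at that time tends to $0$. By comparison,
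\[
\big|\max\{u,a_j\}-\max\{v+ct,a_j\}\big|\le\ep_j\quad\text{on }\R^n\times[t_j,\infty).
\]
If $k$ exceeds both $a_j+\ep_j$ and $\sup_{t\le t_j}u$, it follows that $|u-ct-v|\le\ep_j$ on $\{u\ge k\}$. This proves \eqref{unif}. Locally uniform convergence follows, because $u\to\infty$ locally uniformly.

\smallskip
\emph{Case 2: $c=0$.}
Now $u$ is bounded, by \eqref{rate} and $u\ge\inf u_0$. Arguing as above with Proposition \ref{prop:zero}, we find a bounded Lipschitz solution $v$ of (E) and times $t_j\to\infty$ with $u(\cdot,t_j)\to v$ locally uniformly. To control $u$ at spatial infinity, put
\[
z^*=\sup_{x\in\R^n,\,t\ge0}\ \min_{\ol B(x,n+1)}u(\cdot,t).
\]

Fix $(x_0,t_0)$. Let $\Theta$ be smooth and nondecreasing, equal to $\inf u$ on $(-\infty,0]$ and to $\min_{\ol B(x_0,n+1)}u(\cdot,t_0)$ on $[1,\infty)$. The function
\[
\Theta\big(n+1+(t-t_0)/n-|x-x_0|\big)
\]
lies below $u$ at time $t_0$. It is a subsolution for $t>t_0$, since $|x-x_0|\ge n$ wherever $\Theta'\ne0$. Therefore
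\begin{equation}\label{low}
\liminf_{t\to\infty}u(\cdot,t)\ge z^*\quad\text{locally uniformly}.
\end{equation}

Next, let $U$ be a limit of $u(\cdot+x_i,\cdot+s_i)$ with $|x_i|\to\infty$ and $s_i\to\infty$. It solves \eqref{FMC} with zero source. By Proposition \ref{prop:zero} and Lemma \ref{lem:lip}, it increases to a constant as $t\to\infty$. This constant is at most $z^*$, by the definition of $z^*$. Hence
\begin{equation}\label{up}
\limsup_{|x|\to\infty,\ t\to\infty}u(x,t)\le z^*.
\end{equation}

By \eqref{low} and \eqref{up}, $v\ge z^*$ and $v(x)\to z^*$ as $|x|\to\infty$. Fix $\ep>0$. By \eqref{low} and Lemma \ref{lem:trunc}, $\max\{u,z^*-\ep\}$ is a solution for large times. For large $j$, it is uniformly within $2\ep$ of $v$ at time $t_j$, by \eqref{up} and local convergence. By comparison it remains so afterwards. On any compact set it eventually equals $u$, by \eqref{low}. Since $\ep$ is arbitrary, the theorem follows.
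\end{proof}

\section{Conclusion}

For birth and spread type equations, Theorem \ref{thm:rate} sharpens the expansion $u=ct+o(t)$ of \cite{GMOT} to $u=ct+O(1)$. For forced mean curvature flow, Theorem \ref{thm:main} sharpens it further to $u=ct+v(x)+o(1)$. This answers the existence question in \cite[Remark 5]{GMOT} for all smooth sources, without the symmetry or shape conditions of \cite{GMT2}.

Condition (S) was used only when $c>0$. In that case our proof does not cover $C^1$ sources whose critical values contain an interval. Nor does it cover sources that are merely Lipschitz. It also gives no rate of convergence to $v$.

\section{Appendix}

Here we construct the function $\psi$ used in Lemma \ref{lem:rigid}.

\begin{lem}\label{lem:kol}
Let $p\in\R^{n-1}\setminus\{0\}$, $\sigma\in(0,1)$ and $r\in(0,\frac12)$. If $\chi\in C_c^\infty(\{s>-2\})$ satisfies \eqref{chi}, then
\[
\psi_s+(p\cdot y)\psi_\theta-\Delta_y\psi=\chi
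\]
has a smooth solution that satisfies \eqref{psi} on the closed unit ball.
\end{lem}

\begin{proof}
Let $G_\tau$ be the heat kernel of $\R^{n-1}$. Let $\Gamma_\tau$ be the centered Gaussian density on $\R$ with variance $|p|^2\tau^3/6$. Kolmogorov's fundamental solution \cite{Ko} gives the solution $\psi=\int_0^\infty\chi_\tau\,d\tau$, where
\[
\chi_\tau(y,s,\theta)=\iint G_\tau(y-y')\Gamma_\tau(w)\,
\chi\Big(y',s-\tau,\theta-\frac\tau2p\cdot(y+y')-w\Big)\,dw\,dy'.
\]
On the unit ball only $\tau<3$ contributes.

For fixed $(y,s,\theta)$, the argument of $\chi$ is a measure-preserving function of $(y-y',\tau,w)$. Thus $\psi$ is the integral of the fixed $L^1$ function $G_\tau\Gamma_\tau\mathbf 1_{\{0<\tau<3\}}$ against a function with values in $[0,1]$ and integral at most $C\sigma$. Absolute continuity of the integral gives $0\le\psi\le\omega_0(\sigma)$.

Clearly $|\psi_\theta|\le C/\sigma$. Differentiating the formula as written gives $|D_y^j\chi_\tau|\le C_\sigma\tau^{-j/2}$ for $j\le2$. Substituting $y'=y+\xi$ before differentiating gives $|D_y^j\chi_\tau|\le C_\sigma r^{-7j}$. Hence $|D_y\psi|\le C_\sigma$, and
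\[
|D_y^2\psi|\le C_\sigma\int_0^3\min\{\tau^{-1},r^{-14}\}\,d\tau\le C_\sigma\log\frac1r.
\]
The bound on $\psi_s$ follows from the equation.
\end{proof}

\end{document}
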